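\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\let\epsilon=\varepsilon
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{theo*}{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Ot}{\widetilde{\mathcal O}}

\title[Semiclassical Chern bands]{Semiclassical Chern bands in twisted transition metal dichalcogenides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the continuum Hamiltonian of Wu--Lovorn--Tutuc--Martin--MacDonald for twisted homobilayers, in the parameter range where its wells form a honeycomb lattice. At every sufficiently small twist angle, we prove that the two lowest bands are separated by a spectral gap and have Chern numbers $1$ and $-1$. The exponential rate of the gap is the Agmon distance between second neighbours. The proof deduces the sign of the Haldane mass from the sign of the Berry curvature of the matrix potential. It needs no nondegeneracy assumption on the tunneling paths.
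\end{abstract}
\maketitle

\section{Introduction}
We determine the topology of the lowest bands in the continuum model of twisted transition metal dichalcogenides due to Wu--Lovorn--Tutuc--Martin--MacDonald \cite{Wu19}. This is the standard one-particle model for twisted $\mathrm{MoTe}_2$ and $\mathrm{WSe}_2$. Its Chern bands underlie the usual explanation of the fractional quantum anomalous Hall states observed in \cite{Ca23}. On the basis of numerical computations, \cite{Wu19} predicted that at small twist angles the first two bands are separated by a gap and realize the topological phase of Haldane's model \cite{Ha88}.

We identify $\mathbb R^2$ with $\mathbb C$ and write $x\cdot y=\Re(x\bar y)$, $\omega=e^{2\pi i/3}$, $K=4\pi i/(3\sqrt3)$. After a change of gauge and of units, the Hamiltonian for holes in one valley acts on $L^2(\mathbb R^2;\mathbb C^2)$ as
\begin{equation}\label{model}
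\begin{gathered}
P=-h^2\Delta+\mathcal V(x),\qquad
\mathcal V=V_+(1)-\begin{pmatrix}V_+&wT\\ w\overline T&V_-\end{pmatrix},\\
V_\pm(x)=2\sum_{j=0}^2\cos\big(\tfrac{4\pi}3\omega^j\cdot x\pm\psi\big),\qquad
T(x)=\sum_{j=0}^2e^{i(\omega^jK)\cdot x}.
\end{gathered}
\end{equation}
The parameter $h$ is proportional to the twist angle, $w$ is the ratio of the interlayer to the intralayer coupling, and the constant $V_+(1)$ fixes the zero of energy. The sign of $w$ is irrelevant, and the antiunitary map $v\mapsto\overline{v(-\,\cdot)}$ changes the sign of $\psi$. We therefore take $w>0$ and $0<\psi<\pi$.

The operator $P$ commutes with
\[
\mathcal L_\gamma v(x)=\operatorname{diag}(e^{iK\cdot\gamma},e^{-iK\cdot\gamma})\,v(x+\gamma),
\qquad\gamma\in\Lambda:=(1-\omega)\mathbb Z[\omega].
\]
For $k\in\mathbb R^2/\Lambda^*$, let $E_1(k)\le E_2(k)\le\cdots$ be its eigenvalues on the space $\mathcal H_k$ of locally square integrable $v$ with $\mathcal L_\gamma v=e^{ik\cdot\gamma}v$. If $E_j(k)$ is simple for all $k$, its eigenspaces form a line bundle with Chern number
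\[
c_1(E_j)=\frac i{2\pi}\int_{\mathbb R^2/\Lambda^*}\tr\big(\pi_j[\partial_{k_1}\pi_j,\partial_{k_2}\pi_j]\big)\,\dd k .
\]
Here $\pi_j(k)$ is the eigenprojection, conjugated by $e^{ik\cdot x}$ before it is differentiated.

The mathematical study of this model was begun by Becker--Yang \cite{BY24}. They assume that the lowest eigenvalue $\mu(x)$ of $\mathcal V(x)$ has a single nondegenerate minimum per cell, at the origin. They prove that for small $h$ the lowest bands are then exponentially narrow and topologically \emph{trivial}, and they leave the honeycomb configuration open. The evidence for nontrivial bands comes from numerics, from fitted tight-binding models \cite{Wu19,De21,CM24}, and from perturbation theory at large angles \cite{De21,Re23}. We know of no earlier proof that a band of \eqref{model} is nontrivial at small angles.

We treat the range
\begin{equation}\label{range}
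\frac\pi3<\psi<\pi,\qquad
0<w^2<w_c^2:=\min_{0\le s\le3}\big(s^2-8b^2s+18b^2-6\sqrt3\,ab\big),
\end{equation}
where $a=\cos\psi$ and $b=\sin\psi$. In this range $\mu\ge0$ vanishes exactly on the honeycomb lattice $\pm1+\Lambda$. The range contains the parameters $(\psi,w)\approx(89.6^\circ,1.06)$ of $\mathrm{MoTe}_2$ from \cite{Wu19} and $(128^\circ,2)$ of $\mathrm{WSe}_2$ from \cite{De21}, for which $w_c\approx1.71$ and $3.17$. Let $d$ be the distance of the Agmon metric $\mu|\dd x|^2$. The distances between first and second neighbours are
\[
S_1:=d(1,e^{i\pi/3}),\qquad S_2:=d(1,\omega).
\]

\begin{theo*}
Assume \eqref{range}. Then $S_1<S_2\le2S_1$, and there is $h_0>0$ such that for all $0<h<h_0$ the first two bands are separated by spectral gaps from each other and from the remaining spectrum, and
\begin{equation}\label{chern}
c_1(E_1)=1,\qquad c_1(E_2)=-1 .
\end{equation}
As $h\to0$, each of the two bands has width $e^{-(S_1+o(1))/h}$, and
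\begin{equation}\label{gap}
\min_kE_2(k)-\max_kE_1(k)=e^{-(S_2+o(1))/h}.
\end{equation}
\end{theo*}

Together with its time-reversed copy in the other valley, \eqref{model} is thus a quantum spin Hall insulator. For $\psi\le2\pi/3$ the bound on $w$ is optimal, since $w>w_c$ is the case treated in \cite{BY24}. Proposition~\ref{field} also confirms the prediction of \cite{Wu19} that a displacement field of the size of the gap makes the bands trivial.

The reduction to two bands follows Helffer--Sj\"ostrand \cite{HS84} and Outassourt \cite{Ou87}, whose scheme was carried out for a periodic matrix potential by Guo \cite{Gu26}. At leading order it gives the nearest-neighbour model of graphene, as it does for scalar honeycomb potentials \cite{FLW18}. That model has Dirac points, so the topology is decided by a term exponentially smaller than the band width. This term is hard to reach by WKB methods. The minimizing paths between second neighbours are not explicit, and they may be degenerate or run through a third well. We bound it from below by a variational comparison instead. The main input is that the Berry curvature of $\mathcal V$, the emergent magnetic field of \cite{MD24}, has one sign and has flux $\pi/3$ through a fundamental triangle.

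In Section~\ref{prelim} we study the ground state of $P$ on a hexagonal cell with Dirichlet conditions. We approximate it pointwise by the ground state of a scalar magnetic operator, and show that the phase of the latter is monotone along the boundary. In Section~\ref{bands} we use this phase to bound from below the hopping coefficient and the splitting at $k=\pm K$, and then compute the Chern numbers.

The proof gives no explicit value of $h_0$, and it does not identify the prefactor in \eqref{gap}. We also leave open the case of $\psi>2\pi/3$ and $w$ slightly above $w_c$, where there are six wells per cell.

\section{Semiclassical preliminaries}\label{prelim}
We assume \eqref{range} throughout. The constants $c,C>0$ do not depend on $h$, and inner products are linear in the first argument. We write $\Ot(e^{-S/h})$ for a quantity which is $\Oh(e^{-(S-\epsilon)/h})$ for every $\epsilon>0$.

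\subsection{Symmetries, wells and Berry curvature}
Let $\triangle$ be the closed triangle with vertices
\[
O=0,\qquad A=1,\qquad B=e^{i\pi/3}.
\]
Let $\Omega$ be the open regular hexagon with centre $A$ which has $OB$ as a side. It is a fundamental cell of $\Lambda$. With $\sigma_j$ denoting the Pauli matrices, $P$ commutes with
\[
\mathcal Rv(x)=v(\omega x),\qquad \mathcal Kv(x)=\overline{v(\bar x)},\qquad \mathcal Pv(x)=\sigma_1v(-x),
\]
and hence with the rotation about $A$,
\begin{equation}\label{RA}
\mathcal R_Av(x):=\omega\mathcal R\mathcal L_{1-\omega}v(x)=\operatorname{diag}(1,\bar\omega)\,v(1+\omega(x-1)).
\end{equation}
The operators $\mathcal R_A,\mathcal K$ generate a group $\mathfrak G$ of order six, which permutes the six triangles of $\Omega$. The function $\mu$ is invariant under the reflections in all three sides of $\triangle$.

Put $Z=-2\sum_j\sin(\frac{4\pi}3\omega^j\cdot x)$. The three terms of $T$ are the roots of $z^3-Tz^2+\overline Tz-1$, and the discriminant of this cubic is $-Z^2$. We have
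\begin{equation}\label{disc}
V_\pm=a(|T|^2-3)\pm bZ,\qquad Z^2=27-18|T|^2+8\Re T^3-|T|^4 .
\end{equation}
Consequently
\[
\mathcal V=\mu+\delta\,\Pi^\perp,\qquad
\delta=2\sqrt{b^2Z^2+w^2|T|^2}>0,\qquad
\mu=3\sqrt3\,b-a|T|^2-\tfrac\delta2,
\]
where $\Pi(x)=1-\Pi^\perp(x)$ is a smooth projection of rank one. Let $e$ be the normalization of the vector $(\frac\delta2+bZ,\,w\overline T)$. It is a smooth section of $\Ran\Pi$ away from $-1+\Lambda$, in particular on $\triangle\setminus\{B\}$. Its connection form $\alpha$ is given by
\[
\langle\dd e,e\rangle=-i\alpha,\qquad\alpha=\big(\tfrac12-bZ/\delta\big)\,\dd\arg T .
\]

\begin{prop}\label{potential}
\begin{enumerate}
\item We have $\mu\ge0$, with equality exactly on $\pm1+\Lambda$. There is $\nu>0$ such that $\mu=\nu^2|x-x_0|^2+\Oh(|x-x_0|^3)$ at each such well $x_0$.
\item We have $\dd\alpha=-\mathcal B\,\dd x_1\wedge\dd x_2$, where $\mathcal B\ge0$ is smooth on $\mathbb R^2$ and positive at the wells. The form $\alpha$ vanishes along $\partial\triangle$, and $\int_\triangle\mathcal B=\pi/3$.
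\end{enumerate}
\end{prop}
\begin{proof}
1. Let $s=|T|\le3$. Since $\psi>\pi/3$, we have $3\sqrt3b-as^2>0$. By \eqref{disc},
\[
(3\sqrt3b-as^2)^2-\tfrac14\delta^2\ge s^2\big(s^2-8b^2s+18b^2-6\sqrt3ab-w^2\big).
\]
Thus $\mu\ge c|T|^2$. The zeros of $T$ are $\pm1+\Lambda$, and $\mu$ vanishes there. Moreover,
\begin{equation}\label{Tlocal}
T(x)=-\tfrac{2\pi}{\sqrt3}\,\overline{(x-A)}+\Oh(|x-A|^2).
\end{equation}
So the wells are nondegenerate. They are isotropic and equivalent by symmetry.

2. The form $2\,\dd\alpha$ is the pull-back of the area form of the sphere by the direction of $(w\Re T,w\Im T,bZ)$. Using \eqref{disc} and $\dd\Re T\wedge\dd\Im T=-\frac{\sqrt3}4|K|^2Z\,\dd x_1\wedge\dd x_2$, we find
\[
\mathcal B=\sqrt3\,|K|^2\,b\,w^2\,\delta^{-3}\big(27-4\Re T^3+|T|^4\big).
\]
The last factor is at least $(s-3)^2(s^2+2s+3)$. We have $\arg T=0$ on $OA$ and $OB$, and $\arg T=\pi/3$ on $AB$. Hence $\alpha$ vanishes along the sides.

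The reflection $x\mapsto e^{i\pi/3}\bar x$ exchanges $A$ and $B$, preserves $T$, and changes the sign of $Z$. So by \eqref{Tlocal}, $\arg T$ decreases by $\pi/3$ along a small arc around $B$ from $AB$ to $OB$. The coefficient $\frac12-bZ/\delta$ equals $1$ at $B$, and Stokes' theorem gives the flux.
\end{proof}

If $\psi\le2\pi/3$, then $w_c=\sqrt3b-3a$, and $\mu(O)=0$ at $w=w_c$. The derivative $\partial_w\mu$ is smallest exactly on $\Lambda$. So for $w>w_c$ the only minima are the points of $\Lambda$, and they are nondegenerate because $6a+w>0$. This is the optimality claimed in the introduction.

There are four wells in $\overline\Omega$: the centre $A$ and three vertices, one of which is $B$. Besides $e$ we use a smooth unit section $\hat e$ of $\Ran\Pi$ near $\overline\Omega$, with $\hat e(A)=(1,0)$. We choose it so that its connection form $\hat\alpha$ vanishes at the four wells. Then $|\hat\alpha|\le C\sqrt\mu$.

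\subsection{Geometry of the Agmon distance}
Let $d_A=d(A,\cdot)$. Folding a path into $\triangle$ by reflections preserves its Agmon length. Hence on $\overline\Omega$ the distance $d_A$ is realized by paths in $\overline\Omega$.

\begin{prop}\label{geometry}
\begin{enumerate}
\item $S_2=2d(A,\partial\Omega)$ and $S_1<S_2\le2S_1$.
\item For each $x\in\overline\Omega$ there is a closed interval $\Theta_x$ of length $2\pi/3$ which contains $\int_\gamma\hat\alpha$ for every minimizing path $\gamma\subset\overline\Omega$ from $x$ to $A$.
\end{enumerate}
\end{prop}
\begin{proof}
1. All sides of $\Omega$ are equivalent, and $\omega$ is the mirror image of $A$ in $OB$. The hexagons centred at $A$ and $\omega$ are disjoint. This gives $S_2=2d(A,\partial\Omega)\le2S_1$.

Let $\triangle'$ be the equilateral triangle spanned by the three vertices of $\Omega$ which lie in $\Lambda$. Reflection in a side of $\triangle'$ preserves $\mu$ and maps $A$ to a first neighbour. So $S_1\le2d(A,\partial\triangle')\le S_2$. If $S_1=S_2$, a vertex of $\triangle'$ would be a point of $\partial\triangle'$ nearest to $A$. This is impossible: $\mu>0$ at the vertex, and a point of $\triangle'$ at Euclidean distance $r$ from it is within $r/2$ of a side.

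2. We first show that $\gamma$ has no well in its interior. Otherwise, folding by $\mathfrak G$ gives a minimizing path in $\triangle$ which enters and leaves the disc $|y-B|<r$ and visits $B$ in between. That part has length at least $(1-o(1))\nu r^2$ as $r\to0$. The chord joining its ends has Euclidean length $l\le r$. By the Cauchy--Schwarz inequality, its Agmon length is at most
\[
(1+o(1))\,\nu\, l\sqrt{r^2-l^2/6}\le(1+o(1))\sqrt{5/6}\,\nu r^2,
\]
which contradicts minimality.

So the interior of $\gamma$ is a smooth Riemannian geodesic. If two minimizing paths issuing from $A$ meet at an interior point of $\gamma$, which is one of them, they coincide up to that point, since a corner could be shortened. Applying this to the mirror images of $\gamma$, we see that $\gamma$ lies in one of the six closed triangles. It also follows that two different minimizing paths from $x\ne A$ bound a Jordan domain, which lies in at most two adjacent triangles. The flux through it is at most $2\pi/3$.
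\end{proof}

The second statement is stable under the following perturbations.

\begin{lemm}\label{stability}
Let $X_n:[0,\tau_n]\to\overline\Omega$ be continuous, with $X_n(0)\to x$ and $X_n(\tau_n)\to A$. Let $Y_n$ be absolutely continuous, with $\sup|X_n-Y_n|\to0$. Put $\mathcal S_n=\int\sqrt{\mu(X_n)}\,|\dot Y_n|\,\dd t$. Then $\liminf\mathcal S_n\ge d_A(x)$. If $\mathcal S_n\to d_A(x)$, then the distance from $\int\hat\alpha(X_n)\cdot\dot Y_n\,\dd t$ to $\Theta_x$ tends to zero.
\end{lemm}
\begin{proof}
Let $W_r$ be the union of the discs of radius $r$ about the four wells. While $Y_n\notin W_r$, the ratio $\mu(X_n)/\mu(Y_n)$ tends to $1$ uniformly. Taking a shortcut between the first and last visits to each disc, we get, for fixed $r$,
\[
d(Y_n(t),Y_n(t'))\le(1+o(1))\int_t^{t'}\mathbf 1_{Y_n\notin W_r}\sqrt{\mu(X_n)}\,|\dot Y_n|+Cr^2 .
\]
This proves the first claim. If $\mathcal S_n\to d_A(x)$, it has two more consequences. The times spent in $W_r$ contribute at most $Cr^2+o(1)$ to $\mathcal S_n$. Also, when parametrized by the accumulated value of $\mathcal S_n$, a subsequence of $Y_n$ converges uniformly to a minimizing path $\gamma\subset\overline\Omega$.

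Outside $W_r$ the reparametrized paths are uniformly Lipschitz. So the integrals of $\hat\alpha$, multiplied by a cutoff which vanishes on $W_r$ and equals $1$ outside $W_{2r}$, converge to the corresponding integral over $\gamma$. The remaining parts are $\Oh(r^2)+o(1)$, because $|\hat\alpha|\le C\sqrt\mu$. Let $r\to0$.
\end{proof}

\subsection{One-well operators and pointwise Agmon estimates}
Write $\partial_j=D_j+\beta_j$, where $D_j=\Pi\partial_j\Pi+\Pi^\perp\partial_j\Pi^\perp$ is understood as a composition of operators and $\beta_j=[(\partial_j\Pi),\Pi]$ is an off-diagonal matrix. Then
\begin{equation}\label{split}
\begin{gathered}
P=H+\delta\,\Pi^\perp-h^2\mathcal C,\\
H=-h^2\sum_j(D_j^2+\beta_j^2)+\mu,\qquad\mathcal C=\sum_j(D_j\beta_j+\beta_jD_j).
\end{gathered}
\end{equation}
Here $-\beta_j^2$ is a nonnegative scalar, $H$ commutes with $\Pi$, and $\mathcal C$ is off-diagonal of order one.

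Let $\rho_1,\dots,\rho_6$ be the Euclidean distances to the lines bounding $\Omega$, and let $\rho=\min\rho_i$. Fix a smooth nondecreasing $\kappa_0$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and put $\kappa=\prod_i\kappa_0(\rho_i/h)$. On sections of $\Ran\Pi$ over $\Omega$ we define
\[
H_G=-h^2\sum_{i,j}D_iG^{ij}D_j-h^2\sum_j\beta_j^2+\mu,\qquad
G=\mathrm{Id}-\frac{2h^2\kappa}\delta\Big(\tr\big((\partial_i\Pi)(\partial_j\Pi)\big)\Big)_{ij}.
\]
The matrix $G$ is the second-order Born--Oppenheimer mass correction (see \cite{PST07}), switched off near the boundary. Where $\kappa=1$, it is chosen so that
\begin{equation}\label{masscorr}
H_G-(H-h^4\mathcal C\delta^{-1}\mathcal C)=h^4\times(\text{a fixed operator of order one}).
\end{equation}

\begin{lemm}\label{harmonic}
For small $h$, each of the Dirichlet realizations of $-h^2\Delta+\mu$, $H_G$ and $P$ on $\Omega$ has exactly one eigenvalue below $3\nu h$, and it equals $2\nu h+o(h)$. In the variable $y=(x-A)/\sqrt h$, the ground states converge, in $L^2$ and locally uniformly, to $e^{-\nu|y|^2/2}$ or to $e^{-\nu|y|^2/2}(1,0)$ after normalization. Uniformly in $k$,
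\[
E_1(k),\,E_2(k)=2\nu h+o(h),\qquad E_3(k)\ge3\nu h .
\]
\end{lemm}
\begin{proof}
This is the harmonic approximation of \cite{Si83}; see \cite{BY24,Gu26} for matrix potentials. Localize at distance $h^{2/5}$ from the wells. In a smooth eigenframe the connection terms change the kinetic energy by a factor $1+\Oh(\sqrt h)$ and add $\Oh(h^{3/2})$. The upper component has energy at least $c$. Each interior well therefore contributes $h(-\Delta+\nu^2|y|^2)$, with eigenvalues $2\nu h,4\nu h,\dots$. A well at a vertex of $\Omega$ contributes the Dirichlet oscillator in a sector. The sector lies in a half-plane, so the spectrum is at least $4\nu h$.
\end{proof}

We denote the three ground states by $p,\phi_0,u$ and their energies by $E_p,E_0,E$. They are normalized by $p(A)=1$ and $\phi_0(A)=u(A)=(1,0)$. This is possible, and makes $\phi_0$ and $u$ invariant under $\mathfrak G$, because the eigenvalues are simple and $\mathcal R_A$ has the form \eqref{RA}. The inequality $|\nabla|u||\le|\nabla u|$ and the trial section $p\hat e$ give
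\begin{equation}\label{energies}
E_p\le E\le E_p+Ch^2,\qquad E_0\le E_p+Ch^2 .
\end{equation}

We shall use standard local estimates. The function
\[
p^*(x):=p\big(A+(1-h)(x-A)\big)
\]
measures the size of $p$ at distance $h$ from $x$. On $\overline\Omega$,
\begin{equation}\label{E1}
p\le Cp^*,\qquad p^*\le C(1+h^2\rho^{-2})\,p,\qquad h|\nabla p|+h|\nabla p^*|\le Cp^* .
\end{equation}
On $\partial\Omega$, at distance at least $h$ from the vertices, $h|\partial_np|\ge cp^*$. Next, suppose that $z\in H^1_0(\Omega)$ satisfies
\[
|h^2\nabla\cdot G\nabla z|\le C(|z|+h|\nabla z|)+\epsilon p^*,
\]
or the same inequality with $\mathrm{Id}$ in place of $G$. Suppose also that its root mean square on each set $\Omega\cap\{|y-x|<h\}$ is at most $\epsilon p^*(x)$. Then, for some $\gamma>0$,
\begin{equation}\label{E2}
|z|\le C\epsilon p,\qquad h|\nabla z|\le C\epsilon p^*,\qquad
\Big|\frac zp(x)-\frac zp(y)\Big|\le C\epsilon\Big(\frac{|x-y|}h\Big)^\gamma .
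\end{equation}

To obtain these estimates, rescale by $h$, which makes all coefficients bounded. Then apply the Harnack inequality, the $C^{1,\gamma}$ estimates and Hopf's lemma \cite{GT}, together with the Carleson estimate \cite{CFMS81}. At a vertex, first straighten the angle by $x\mapsto x^{3/2}$. The lower-order coefficients then lie in $L^{5/2}$, so the $C^{1,\gamma}$ estimates still apply, and $p$ is comparable to a multiple of $r^{3/2}\sin(3\varphi/2)$ in polar coordinates.

Near $B$ the coefficients are bounded even after rescaling by $\sqrt h$. Let $p_B$ be the supremum of $p$ for $|x-B|<4\sqrt h$. The same argument gives
\begin{equation}\label{E3}
|\partial_np(y)|\asymp p_B\,h^{-3/4}|y-B|^{1/2},\qquad y\in\partial\Omega,\quad|y-B|\le3\sqrt h .
\end{equation}

We now construct a strict supersolution with the same exponential rate as $p$. Put
\[
L=-h^2\Delta+\mu-E_p,\qquad m=h+h^2\rho^{-2},\qquad\mathcal D=\{|x-A|\le\sqrt h\}.
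\]

\begin{lemm}\label{barrier}
There are $c_0>0$ and $q\in H^1_0(\Omega)$ such that
\[
q\ge p,\qquad Lq\ge c_0mq\ \text{ on }\Omega\setminus\mathcal D,\qquad\|e^{d_A/h}q\|\le e^{o(1/h)},
\]
and $h|\nabla q|+h^2|\nabla^2q|\le Cq$ for $\rho\ge h$. Both $h\log p$ and $h\log q$ converge to $-d_A$, uniformly on $\{\rho\ge h^2\}$.
\end{lemm}
\begin{proof}
1. Fix a nonzero smooth $W$ supported in the unit disc, with $0\le W\le\nu/2$. Let $q>0$ be the Dirichlet ground state of
\[
-h^2\Delta+\mu-c_0m+hW\big((x-A)/\sqrt h\big),
\]
with energy $E_q$. Hardy's inequality $\|f/\rho\|\le2\|\nabla f\|$ holds because $\Omega$ is convex. It bounds the operator below by $-(1-4c_0)h^2\Delta+\mu-c_0h+hW$. Since $W$ strictly raises the ground state energy of the oscillator, for small fixed $c_0$ we have $E_p\le E_q\le E_p+\nu h/2$. The vertex oscillators stay above $3\nu h$. In particular $Lq\ge c_0mq$ outside $\mathcal D$.

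2. For small $\eta>0$ let
\[
\varphi=(1-\eta)\int_0^{d_A}\mathbf 1_{\{s>\eta,\ |s-S_1|>\eta\}}\,\dd s,\qquad f=e^{\varphi/h}q .
\]
The weight $\varphi$ is constant near each well and zero near $A$. The function $\mu-|\nabla\varphi|^2$ has a positive lower bound away from the wells. Agmon's identity and Hardy's inequality give
\[
(1-4c_0)h^2\|\nabla f\|^2+\int(\mu-|\nabla\varphi|^2-E_q-c_0h)f^2\le0 .
\]
By localization, the left side is at least $ch\|f\|^2-Ch\|f\|^2_{L^2(\{\varphi=0\})}$. Hence $\|f\|\le C_\eta\|q\|$.

We also have $\int\mu q^2\le Ch\|q\|^2$. So $q$ concentrates at distance $\Oh(\sqrt h)$ from $A$, and Harnack's inequality gives $q\ge ch^{-1/2}\|q\|$ on $\mathcal D$. Normalize $q$ by $\min_{\mathcal D}q/p=1$. The weighted bound follows, since $\eta$ is arbitrary. The maximum principle on $\Omega\setminus\mathcal D$ gives $q\ge p$. Interior estimates give the derivative bounds, and also $h\log q\le-d_A+o(1)$ for $\rho\ge h^2$.

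3. The function $\Phi=-h\log p$ satisfies
\begin{equation}\label{HJ}
h\Delta\Phi=|\nabla\Phi|^2-\mu+E_p,\qquad|\nabla\Phi|\le C(1+h/\rho),\qquad\Phi(A)=0 .
\end{equation}
By weak lower semicontinuity, every locally uniform limit $\Phi_*$ satisfies $|\nabla\Phi_*|^2\le\mu$ almost everywhere. Hence $\Phi_*\le d_A$. Integrating the gradient bound along rays from $A$ extends the estimate $\Phi\le d_A+o(1)$ to $\{\rho\ge h^2\}$.
\end{proof}

\begin{prop}\label{comparison}
Let $\mathcal A$ be $P$ or $H_G$, and let $0\le\lambda\le E_p+Ch^2$. Suppose that $z\in H^1_0(\Omega)$ satisfies
\[
|(\mathcal A-\lambda)z|\le\min(\epsilon_1hmp,\ \epsilon_2p^*)\ \text{ on }\Omega,\qquad|z|\le\epsilon_2\ \text{ on }\mathcal D .
\]
Then \eqref{E2} holds with $\epsilon=\epsilon_2+o(1)\epsilon_1$.
\end{prop}
\begin{proof}
Fix a large $N$ and put $p_N=p^{1-Nh}q^{Nh}\ge p$. Outside $\mathcal D$,
\[
\frac{Lp_N}{p_N}=Nh\,\frac{Lq}q+Nh(1-Nh)\,h^2\Big|\nabla\log\frac qp\Big|^2\ge c_0Nhm .
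\]
Replacing $E_p$ by $\lambda$, or $\Delta$ by $\nabla\cdot G\nabla$, lowers the left side by at most $Ch^2\le Chm$. Kato's inequality for $|z|$ and the maximum principle now give
\[
|z|\le C(\epsilon_2+\epsilon_1/N)\,p_N .
\]
By Lemma~\ref{barrier}, the mean square of $q$ on $\Omega\cap\{|y-x|<h\}$ is at most $e^{o(1/h)}p^*(x)^2$. By Jensen's inequality and \eqref{E1}, that of $p_N$ is at most $Cp^*(x)^2$ for $h<h_N$, with $C$ independent of $N$. So \eqref{E2} holds with $\epsilon=\epsilon_2+\epsilon_1/N$, and $N$ is arbitrary.
\end{proof}

\subsection{Adiabatic approximation of the one-well state}
The effect that we have to detect is only known to be of relative size $h$. We therefore need a smaller relative error, up to the boundary.

\begin{prop}\label{adiabatic}
We have $E-E_0=\Oh(h^3)$ and, uniformly on $\Omega$,
\begin{equation}\label{adia}
|u|+|\phi_0|\le Cp,\qquad|\Pi^\perp u|\le Chp,\qquad|\Pi u-\phi_0|\le o(h)\,p .
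\end{equation}
\end{prop}
\begin{proof}
1. By \eqref{energies} and Proposition~\ref{comparison}, both $u$ and $\phi_0$ satisfy \eqref{E2} with $\epsilon=C$. For $\rho\ge h/2$ their derivatives of order $j$ are $\Oh(h^{-j}p^*)$, by interior estimates. Put $\phi=\Pi u$ and $g=\Pi^\perp u$. By \eqref{split},
\begin{equation}\label{system}
(H-E)\phi=h^2\mathcal Cg,\qquad(H+\delta-E)g=h^2\mathcal C\phi .
\end{equation}
We have $(-h^2\Delta+\mu)p^*=\Oh(h)p^*$. In view of \eqref{E1}, for small $c_1>0$ each of the functions $f=p^*$ and $f=e^{-c_1\rho_i/h}p^*$ satisfies
\begin{equation}\label{upper}
(-h^2\Delta+\mu+\delta-E)f\ge cf .
\end{equation}
Since $h^2\mathcal C\phi=\Oh(hp^*)$, Kato's inequality gives $|g|\le Chp^*$. By \eqref{E2}, $|g|\le Chp$ and $|\nabla g|\le Cp^*$. For $\rho\ge h$ we also have $|\nabla^2g|\le Ch^{-1}p^*$.

2. Let $g_1=g-h^2\kappa\delta^{-1}\mathcal C\phi$. For $\rho\le2h$ we have $(H+\delta-E)g_1=\Oh(hp^*)$. For $\rho>2h$, \eqref{system} gives
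\[
(H+\delta-E)g_1=-h^2[H,\delta^{-1}\mathcal C]\phi-h^4\delta^{-1}\mathcal C^2g=\Oh(h^2p^*).
\]
Indeed, $H$ has scalar principal symbol, so the commutator is $h^2$ times an operator of order two plus an operator of order zero. By \eqref{upper},
\[
|g_1|\le C(h^2+he^{-c_1\rho/h})\,p^* .
\]
The same bound holds for $h|\nabla g_1|$ when $\rho\ge3h$. In that region we insert it into \eqref{system} and use \eqref{masscorr}. For $\rho\le3h$ we use Step 1 directly. The result is
\begin{equation}\label{residual}
|(H_G-E)\phi|\le C(h^3+h^2e^{-c_1\rho/h})\,p^*\le Ch^2\min(mp,\ p^*),
\end{equation}
where the last inequality follows from \eqref{E1}.

3. The function $p^*$ is exponentially small near $\partial\Omega$. So \eqref{residual} gives $\|(H_G-E)\phi\|\le Ch^3\|\phi\|$. By Lemma~\ref{harmonic}, $E-E_0=\Oh(h^3)$ and $\|\phi-c_h\phi_0\|\le Ch^2\|\phi\|$ for a constant $c_h$. Interior estimates at scale $\sqrt h$ give $\phi-c_h\phi_0=\Oh(h^2)$ on $\mathcal D$. Evaluating at $A$ gives $c_h=1+\Oh(h^2)$. Now apply Proposition~\ref{comparison} to $z=\phi-\phi_0$, with $\epsilon_1=Ch$ and $\epsilon_2=Ch^2$.
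\end{proof}

\subsection{The phase of the one-well state}
We first exclude destructive interference between minimizing paths. We use the ground state diffusion, which was applied to tunneling in \cite{JMS81}.

\begin{prop}\label{nozero}
For small $h$ we have $|\phi_0|\ge p/3$ on $\Omega$.
\end{prop}
\begin{proof}
Write $\phi_0=p\chi\hat e$. The function $\chi$ is bounded, H\"older continuous at scale $h$, and tends to $1$ on $\mathcal D$. It is therefore enough to prove $\liminf|\chi(x_h)|\ge\frac12$ for sequences $x_h\to x\in\overline\Omega$ with $\rho(x_h)\ge h^2$.

Let $\Phi=-h\log p$, and let $\mathsf W$ be a planar Brownian motion. Consider
\[
\dd X=-2\nabla\Phi(X)\,\dd t+\sqrt{2h}\,\dd\mathsf W,\qquad X_0=x_h ,
\]
whose generator is $\mathcal Gf=-(hp)^{-1}L(pf)$. By \eqref{HJ},
\[
\mathcal G\Phi=E_p-|\nabla\Phi|^2-\mu .
\]
Since $\Phi\to\infty$ at $\partial\Omega$, the process stays in $\Omega$. Let $\tau$ be the hitting time of $\mathcal D$. By Lemma~\ref{barrier}, $\log(q/p)\ge0$, and $\mathcal G\log(q/p)\le-c_0$ outside $\mathcal D$. Hence
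\begin{equation}\label{time}
h\,\mathbb E\tau\le Ch\log(q/p)(x_h)\longrightarrow0 .
\end{equation}

Put $Y=X-\sqrt{2h}\,\mathsf W$ and $\mathcal S=\int_0^\tau\sqrt{\mu(X)}\,|\dot Y|\,\dd t$. By \eqref{time}, $\sup_{t\le\tau}|X-Y|\to0$ in probability. It\^o's formula for $\Phi$ gives
\[
\mathbb E\mathcal S\le\mathbb E\int_0^\tau(|\nabla\Phi|^2+\mu)(X)\,\dd t\le d_A(x)+o(1).
\]
The first part of Lemma~\ref{stability} gives $\mathcal S\ge d_A(x)-o(1)$ in probability. So $\mathcal S\to d_A(x)$ in probability. The Stratonovich integral $\Xi=\int_0^\tau\hat\alpha\circ\dd X$ differs from $\int_0^\tau\hat\alpha(X)\cdot\dot Y\,\dd t$ by
\[
\sqrt{2h}\int_0^\tau\hat\alpha(X)\cdot\dd\mathsf W+h\int_0^\tau\nabla\cdot\hat\alpha(X)\,\dd t ,
\]
which tends to zero in probability by \eqref{time}. The second part of Lemma~\ref{stability} gives $\dist(\Xi,\Theta_x)\to0$ in probability.

By Proposition~\ref{adiabatic} and the derivative bounds in its proof,
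\[
\big(-h^2(\nabla-i\hat\alpha)^2+\mu-E_p\big)(p\chi)=\Oh(h^2p).
\]
Thus $\chi(X_t)\exp(-i\int_0^t\hat\alpha\circ\dd X)$ is a bounded process with drift $\Oh(h)$. By \eqref{time}, $\chi(x_h)=\mathbb Ee^{-i\Xi}+o(1)$. Since $\Theta_x$ has length $2\pi/3$, we obtain $\liminf|\chi(x_h)|\ge\cos(\pi/3)$.
\end{proof}

On $\triangle\setminus\{B\}$ we can now write $\phi_0=\sigma e^{i\theta}e$, where $\sigma=|\phi_0|$ and $\theta(A)=0$. By \eqref{E2}, $\theta$ is continuous up to the side $OB$. Invariance under $\mathfrak G$ gives $\theta=0$ on $OA\cup AB$. The section $e^{i\arg T}e$ extends continuously to $B$, and so does $\theta-\arg T$. It follows that
\begin{equation}\label{vartheta}
\vartheta:=\theta|_{OB}+\pi/3\qquad\text{satisfies}\qquad\vartheta(B)=0,\quad\vartheta(O)=\pi/3 .
\end{equation}

\begin{prop}\label{phase}
The function $\vartheta$ is nondecreasing from $B$ to $O$. Moreover,
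\begin{equation}\label{gain}
ch\min\big(1,\,h^{-1/2}|y-B|\big)^{3/2}\le\vartheta(y)\le\pi/3,\qquad y\in OB .
\end{equation}
\end{prop}
\begin{proof}
Let $\xi=\sigma^{-2}\Im\langle D\phi_0,\phi_0\rangle$. This field is smooth in $\Omega$, and equals $\nabla\theta-\alpha$ on $\triangle$. Thus $\operatorname{curl}\xi=\mathcal B$. The imaginary and real parts of $H_G\phi_0=E_0\phi_0$ give
\[
\nabla\cdot(\sigma^2G\xi)=0,\qquad h^2\nabla\cdot G\nabla\sigma\ge-E_0\sigma .
\]
The current $\sigma^2G\xi$ vanishes on $\partial\Omega$. So it equals $(\partial_2F,-\partial_1F)$ for some $F\in C^1(\overline\Omega)$, and
\[
-\nabla\cdot(\sigma^{-2}\widetilde G\nabla F)=\mathcal B,\qquad F|_{\partial\Omega}=0,\qquad\widetilde G:=G/\det G .
\]

Let $\zeta\ge0$ be a cutoff at scale $\sqrt h$, equal to $1$ for $|x-B|\le\sqrt h$ and supported in $|x-B|\le2\sqrt h$. On its support $\mathcal B\ge c$. The local estimates at scale $\sqrt h$ give $\sigma+\sqrt h\,|\nabla\sigma|\le Cp_B$ there. Since $\nabla G=\Oh(h)$,
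\[
-\nabla\cdot\big(\sigma^{-2}\widetilde G\nabla(\sigma^3\zeta)\big)
=-\nabla\cdot\big(\widetilde G(3\zeta\nabla\sigma+\sigma\nabla\zeta)\big)\le Cp_Bh^{-1}\mathcal B .
\]
The maximum principle yields $F\ge c\,h\,p_B^{-1}\sigma^3\zeta$ on $\Omega$.

On the open side $OB$, the functions $\sigma/\rho>0$ and $\theta$ are smooth up to the boundary. The direction from $B$ to $O$ is counterclockwise, and the component of $\xi$ in this direction is $\vartheta'$. Therefore $F=\frac13\rho^3|\partial_n\sigma|^2\vartheta'+o(\rho^3)$ as $\rho\to0$. Comparing the two expansions,
\[
\vartheta'\ge c\,h\,p_B^{-1}\zeta\,|\partial_n\sigma|\ge0 .
\]
Now integrate from $B$, using $|\partial_n\sigma|\ge\frac13|\partial_np|$, \eqref{E3} and \eqref{vartheta}.
\end{proof}

\section{Topology of the lowest bands}\label{bands}
\subsection{The effective matrix}
We extend $u$ by zero and put
\[
U_A(k)=\|u\|^{-1}\sum_{\gamma\in\Lambda}e^{-ik\cdot\gamma}\mathcal L_\gamma u,\qquad U_B(k)=\mathcal PU_A(-k).
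\]
These are unit vectors in $\mathcal H_k$, with the inner product of $L^2(\Omega)$. Let $Q$ be the form of $P-E$ on $\Omega$. With $n$ the outer normal, set
\[
\mathcal N=-h^2\partial_nu,\qquad\mathcal N_0=h^2|\partial_n\phi_0| .
\]
Green's formula gives
\begin{equation}\label{green}
Q(u,v)=-\int_{\partial\Omega}\langle\mathcal N,v\rangle,\qquad v\in H^1(\Omega;\mathbb C^2).
\end{equation}
Divide \eqref{adia} by $\rho$ and use Proposition~\ref{nozero}. This gives $\mathcal N_0\asymp h^2|\partial_np|$ and, on $OB$,
\begin{equation}\label{flux}
\Pi\mathcal N=\mathcal N_0\big(e^{i(\vartheta-\pi/3)}+o(h)\big)e,\qquad|\Pi^\perp\mathcal N|\le Ch\,\mathcal N_0 .
\end{equation}
By \eqref{E1} and Lemma~\ref{barrier},
\begin{equation}\label{fluxsize}
\mathcal N_0\le e^{-(d_A+o(1))/h},\quad\text{with equality at distance $\ge h$ from the vertices.}
\end{equation}

\begin{prop}\label{effective}
The spectral subspace of the first two bands has a smooth, $\Lambda^*$-periodic orthonormal frame $e_A(k),e_B(k)$ in which $P$ has the matrix
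\[
M(k)=\begin{pmatrix}M_A(k)&\overline{z(k)}\\ z(k)&M_B(k)\end{pmatrix},\qquad z(\pm K)=0 .
\]
There is $t=t(h)\in\mathbb C$ such that, in the $C^1$ norm with respect to $k$,
\begin{equation}\label{entries}
M_A,\,M_B=E+\Ot(e^{-S_2/h}),\qquad z(k)=t\sum_{j=0}^2e^{-ik\cdot(2+\omega^j)}+\Ot(e^{-S_2/h}).
\end{equation}
\end{prop}
\begin{proof}
1. Let $\pi(k)$ be the spectral projection of the first two bands. All estimates below hold together with one derivative in $k$, after conjugation by $e^{ik\cdot x}$. By \eqref{green}, \eqref{fluxsize} and Proposition~\ref{geometry},
\[
(P-E)U_\bullet=\Ot(e^{-S_2/2h})\quad\text{in }H^{-1},\qquad\bullet\in\{A,B\}.
\]
By Lemma~\ref{harmonic}, $(P-E)^{-1}(1-\pi)$ is given by a contour integral at distance at least $ch$ from the spectrum. Hence it is polynomially bounded in $1/h$ from $H^{-1}$ to $H^1$. So $(1-\pi)U_\bullet=\Ot(e^{-S_2/2h})$ in $H^1$. Replacing $U_\bullet$ by $\pi U_\bullet$ therefore changes the Gram matrix and the matrix of $Q$ by $\Ot(e^{-S_2/h})$.

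The bound $|u|\le Cp$, \eqref{fluxsize} and the triangle inequality for $d$ show that $\langle U_A,U_B\rangle$ and $Q(U_A,U_B)$ are $\Ot(e^{-S_1/h})$. Also $Q(U_\bullet,U_\bullet)=0$. Let $e_A,e_B$ be the symmetric orthonormalization of $\pi U_A,\pi U_B$. Since $2S_1\ge S_2$, we obtain the first formula in \eqref{entries}, and $z=Q(U_A,U_B)+\Ot(e^{-S_2/h})$.

2. The function $\mathcal L_\gamma\mathcal Pu$ is supported in the hexagon centred at $-1-\gamma$. Only the three centres $1+\omega^j$ contribute to \eqref{green}. Thus
\[
Q(U_A,U_B)=\sum_jt_j\,e^{-ik\cdot(2+\omega^j)}.
\]
By \eqref{RA}, $\mathcal R$ acts on $U_A(K)$ by $1$ and on $U_A(-K)$ by $\omega$. As $\mathcal P$ commutes with $\mathcal R$, it acts on $U_B(K)$ by $\omega$ and on $U_B(-K)$ by $1$. So at $k=\pm K$ both $Q(U_A,U_B)$ and $z$ vanish, and $e_\bullet$ is a positive multiple of $\pi U_\bullet$. Since $e^{iK\cdot\omega^j}=\omega^j$, the vanishing at both points forces $t_0=t_1=t_2$.
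\end{proof}

\subsection{Non-vanishing of the hopping coefficient}
\begin{prop}\label{hopping}
We have $|t|=e^{-(S_1+o(1))/h}$.
\end{prop}
\begin{proof}
The Dirichlet ground state on the hexagon centred at $B$ is
\[
u_B(x)=e^{-i\pi/3}\sigma_1\overline{u(e^{i\pi/3}\bar x)} .
\]
Up to a phase it is one of the functions $\mathcal L_\gamma\mathcal Pu$. So $|t|=\|u\|^{-2}|\int_{\partial\Omega}\langle\mathcal N,u_B\rangle|$.

The antiunitary reflection in $AB$ which belongs to $\mathfrak G$ fixes $u$, and it fixes $e$ along $AB$. It maps $u_B$ to a multiple of itself. It fixes $u_B$, because $u_B(B)=(0,e^{-i\pi/3})$ is the limit of $e$ along $AB$. Only the two sides of $\Omega$ adjacent to $B$ contribute to the integral, and their contributions are therefore complex conjugates.

For $y\in OB$ the point $e^{i\pi/3}\bar y=|y|$ lies on $OA$, where $\theta=0$. Hence
\[
u_B(y)=e^{-i\pi/3}\sigma(|y|)\big(e(y)+\Oh(h)\big),
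\]
and \eqref{flux} gives
\[
|t|=2\|u\|^{-2}\Big|\int_{OB}\mathcal N_0(y)\,\sigma(|y|)\big(\cos\vartheta(y)+\Oh(h)\big)\Big| .
\]
By \eqref{gain}, $\cos\vartheta\ge\frac12$. By \eqref{fluxsize}, Lemma~\ref{barrier} and Proposition~\ref{nozero}, the exponential rate of the integral is $\min_{y\in OB}(d(A,y)+d(y,B))=S_1$.
\end{proof}

\subsection{Positivity of the Haldane mass}
Put $\lambda_\pm=M_A(\pm K)$. The symmetry $\mathcal P$ gives $M_B(\pm K)=\lambda_\mp$. The central estimate of the paper is the following.

\begin{prop}\label{mass}
For small $h$ we have $\lambda_->\lambda_+$, and $\lambda_--\lambda_+=e^{-(S_2+o(1))/h}$.
\end{prop}

Let $\mathcal X_\pm$ be the real space of $\mathfrak G$-invariant elements of $\mathcal H_{\pm K}\cap H^1_{\mathrm{loc}}$. It is preserved by $\Pi$ and by the spectral projections of $P$. It contains $U_A(\pm K)$ and is orthogonal to $e_B(\pm K)$. So $\lambda_\pm$ is the only eigenvalue of $P$ on $\mathcal X_\pm$ below $3\nu h$. We identify elements of $\mathcal X_\pm$ with their restrictions to $\Omega$, so that $u$ belongs to both spaces.

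A section $fe$ lies in $\mathcal X_\pm$ when $f$ satisfies
\[
f(\bar x)=\overline{f(x)},\qquad f(1+\omega(x-1))=f(x),\qquad f(x+\gamma)=e^{i(\pm K-K)\cdot\gamma}f(x).
\]
For the reflection $x\mapsto\omega\bar x$ in $OB$, this gives $f(\omega\bar x)=\overline{f(x)}$ in $\mathcal X_+$ and $f(\omega\bar x)=\omega\overline{f(x)}$ in $\mathcal X_-$. Such sections are therefore obtained by reflection from functions on $\triangle$ with
\begin{equation}\label{bc}
f\in\mathbb R\ \text{ on }OA\cup AB,\qquad
f|_{OB}\in\begin{cases}\mathbb R&\text{for }\mathcal X_+,\\ e^{i\pi/3}\mathbb R&\text{for }\mathcal X_-.\end{cases}
\end{equation}
We can pass from the second condition to the first without raising the energy. The new phase is a shortest-path potential, as in the classical solution of systems of difference constraints.

\begin{lemm}\label{rephase}
Let $f\in C^1(\triangle)$ vanish near the vertices and satisfy \eqref{bc} for $\mathcal X_-$. Then there is a Lipschitz function $\tilde f$ on $\triangle$ with
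\[
|\tilde f|=|f|,\qquad\tilde f=|f|\ \text{ on }\partial\triangle,\qquad|(\dd-i\alpha)\tilde f|\le|(\dd-i\alpha)f|\ \text{ a.e.}
\]
\end{lemm}
\begin{proof}
On $\mathcal U=\{f\ne0\}$ let $\xi=\Im(\dd f/f)-\alpha$. For a polygonal path $\gamma\subset\mathcal U$ define
\[
\mathfrak c(\gamma)=\int_\gamma\alpha+\int_\gamma|\xi|\,\dd s .
\]
We claim that $\mathfrak c(\gamma)\ge0$ if $\gamma$ is closed or has both ends on $\partial\triangle$. After subdivision, $\gamma$ is a walk in a finite planar graph. It splits into segments of $\partial\triangle$, edges traversed back and forth, simple loops, and simple cross-cuts. For the first two types $\int\alpha=0$. For the others we use Stokes' theorem and Proposition~\ref{potential}.

Consider a simple loop, or a cross-cut with both ends on $OB$ or both on $OA\cup AB$. Then $|\int\alpha|\le\pi/3$ and $\int\xi\in-\int\alpha+\pi\mathbb Z$. Hence $|\int\xi|\ge|\int\alpha|$.

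Now consider a cross-cut from $OA\cup AB$ to $OB$. Then $-\int\alpha$ is the flux through the part of $\triangle$ which contains $O$, and it lies in $[0,\pi/3]$. By \eqref{bc},
\[
\int\xi\in\frac\pi3-\int\alpha+\pi\mathbb Z\subset\Big[\frac\pi3,\frac{2\pi}3\Big]+\pi\mathbb Z .
\]
So again $|\int\xi|\ge\pi/3\ge|\int\alpha|$. This covers both orientations and proves the claim.

On a component of $\mathcal U$, let $\tilde\theta(x)$ be the infimum of $\mathfrak c(\gamma)$ over paths from $\partial\triangle$ to $x$. If the component does not meet $\partial\triangle$, use paths from a fixed base point. By the claim, $\tilde\theta$ is finite and vanishes on $\partial\triangle$. For short segments, $\tilde\theta(y)-\tilde\theta(x)\le\mathfrak c([x,y])$. So $\tilde\theta$ is locally Lipschitz, and $|\dd\tilde\theta-\alpha|\le|\xi|$ almost everywhere. Put $\tilde f=|f|e^{i\tilde\theta}$ on $\mathcal U$ and $\tilde f=0$ elsewhere. The inequality follows from $|(\dd-i\alpha)f|^2=|\dd|f||^2+|f|^2|\xi|^2$, and it implies that $\tilde f$ is Lipschitz.
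\end{proof}

\begin{proof}[Proof of Proposition~\ref{mass}]
1. Define
\[
\|v\|_*^2=\int_\Omega h^2|\nabla v|^2+(\mu+h)|v|^2,\qquad
\sqrt I=\sup_{\|f\|_*=1}\int_{\partial\Omega}\mathcal N_0|f| .
\]
We have
\begin{equation}\label{I}
I=e^{-(S_2+o(1))/h}.
\end{equation}
The upper bound follows from \eqref{fluxsize} and the trace inequality, and the lower bound from \eqref{fluxsize} with constant $f$.

For $0<\eta\le1$, let $\Sigma_\eta$ be the part of $\partial\Omega$ within $\eta\sqrt h$ of a well. By \eqref{E3}, $\|\mathcal N_0\|_{L^2(\Sigma_\eta)}\le C\eta\,p_Bh^{7/4}$. The trace inequality at scale $\sqrt h$ gives $\|f\|_{L^2(\Sigma_1)}\le Ch^{-3/4}\|f\|_*$. Testing with a bump of width $\sqrt h$ at $B$ gives $\sqrt I\ge c\,hp_B$. Together these yield
\begin{equation}\label{corner}
\int_{\Sigma_\eta}\mathcal N_0|f|\le C\eta\sqrt I\,\|f\|_* .
\end{equation}

2. Put
\[
\ell(v)=\Re\int_{\partial\Omega}\langle\mathcal N,v\rangle,\qquad J(v)=2\ell(v)-Q(v),\qquad J_\pm=\|u\|^2(E-\lambda_\pm)\ge0 .
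\]
By \eqref{green}, $Q(u+v)=-J(v)$. If $\|v\|_*^2\le CI$, then $|J(v)|\le CI$, and $\|u+v\|/\|u\|$ is exponentially close to $1$. The variational principle gives
\begin{equation}\label{var}
J(v)\le J_\pm+\Oh(h^2I)\qquad\text{for }v\in\mathcal X_\pm,\quad\|v\|_*^2\le CI .
\end{equation}

The normalized ground state in $\mathcal X_\pm$ is exponentially close to $u/\|u\|$. So a multiple of it has the form $u+v_\pm$ with $v_\pm\perp u$. On the orthogonal complement of $u$ in $\mathcal X_\pm$, the spectral gap gives $Q(v)\ge ch\|v\|^2$. Since also $Q(v)\ge\|v\|_*^2-Ch\|v\|^2$, we have $Q(v)\ge c\|v\|_*^2$ there. From $J(v_\pm)\ge0$ and $|\ell(v)|\le C\sqrt I\,\|v\|_*$ we deduce
\begin{equation}\label{ground}
\|v_\pm\|_*^2\le CI,\qquad J_\pm=J(v_\pm)+\Oh(h^2I)\le CI .
\end{equation}
In view of \eqref{I} and $\|u\|^2\asymp h$, it remains to prove
\begin{equation}\label{goal}
J_+-J_-\ge chI .
\end{equation}

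3. We first show that $J_+\ge c_2I$ for some $c_2>0$. The Riesz representative of $f\mapsto\int_{\partial\Omega}\mathcal N_0f$ gives a maximizer $f\ge0$ in the definition of $I$, with the symmetries of $\mathcal N_0$. Multiply it by a symmetric cutoff which vanishes within $\eta\sqrt h/2$ of the vertex wells and equals $1$ beyond $\eta\sqrt h$. By \eqref{corner}, for a small fixed $\eta$ the product $f_1$ satisfies $\int_{\partial\Omega}\mathcal N_0f_1\ge\frac12\sqrt I$.

By \eqref{bc}, $f_1e\in\mathcal X_+$. We have $\|f_1e\|_*\le C$, because $|\nabla e|\le C/|x-B|$ on $\triangle$. Since $\cos(\vartheta-\pi/3)\ge\frac12$, \eqref{flux} gives $\ell(f_1e)\ge c\sqrt I$. Now apply \eqref{var} to a small multiple of $\sqrt I\,f_1e$.

If $J_-\le c_2I/2$, then \eqref{goal} follows. From now on we assume $J_-\ge c_2I/2$.

4. Write $v_-=\phi+g$, with $\phi=\Pi v_-$. Then $\|\phi\|_*\le C\sqrt I$. We use \eqref{split} on $\mathcal H_{-K}$, where integration by parts produces no boundary terms, together with \eqref{flux}:
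\[
\begin{split}
J(v_-)-J(\phi)&=2\ell(g)+2h^2\Re\langle\mathcal C\phi,g\rangle-Q(g)\\
&\le Ch\sqrt I\,(\|g\|_*+\|g\|)-\|g\|_*^2-c\|g\|^2\le Ch^2I .
\end{split}
\]
Points have zero capacity. After averaging over $\mathfrak G$, we can therefore approximate $\phi$ in $H^1$ by smooth sections $fe\in\mathcal X_-$ which vanish near $\mathbb Z[\omega]$. We choose one with
\begin{equation}\label{approx}
\|fe\|_*^2\le CI,\qquad J(fe)\ge J_--Ch^2I .
\end{equation}
Since $Q(v_-)\ge0$, we have $2\ell(v_-)\ge J(v_-)\ge c_2I/3$. Also $\ell(g)=\Oh(hI)$. So we may assume that $\int_{OB}\mathcal N_0|f|\ge cI$. By \eqref{corner}, there is a fixed $\eta>0$ such that
\begin{equation}\label{weight}
\int_{OB\setminus\Sigma_\eta}\mathcal N_0|f|\ge cI .
\end{equation}

5. Let $\tilde f$ be given by Lemma~\ref{rephase}. By reflection it defines $\tilde fe\in\mathcal X_+$. We have
\[
|\nabla(fe)|^2=|(\dd-i\alpha)f|^2+|f|^2|\Pi^\perp\nabla e|^2 .
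\]
Hence $Q(\tilde fe)\le Q(fe)$ and $\|\tilde fe\|_*\le\|fe\|_*$. On $OB$ we have $\tilde f=|f|$ and $f=\pm e^{i\pi/3}|f|$. The six sides of $\Omega$ contribute equally to $\ell$, so \eqref{flux} gives
\[
\ell(\tilde fe)-\ell(fe)\ge6\int_{OB}\mathcal N_0|f|\Big(\cos\big(\vartheta-\tfrac\pi3\big)-\big|\cos\big(\vartheta-\tfrac{2\pi}3\big)\big|\Big)-o(h)I .
\]
The expression in parentheses equals $\min(\sqrt3\sin\vartheta,\cos\vartheta)$. By \eqref{gain} it is nonnegative on $OB$, and at least $ch$ outside $\Sigma_\eta$. Thus \eqref{weight} gives $J(\tilde fe)\ge J(fe)+chI$. Together with \eqref{var} and \eqref{approx}, this proves \eqref{goal}.
\end{proof}

\subsection{The gap and the Chern numbers}
\begin{proof}[Proof of the Theorem]
1. The inequalities between $S_1$ and $S_2$ are in Proposition~\ref{geometry}. The gap above the second band is given by Lemma~\ref{harmonic}.

Let $s$ be the distance from $k$ to $\{\pm K\}$ in $\mathbb R^2/\Lambda^*$. The trigonometric sum in \eqref{entries} vanishes only at $\pm K$, and its zeros are nondegenerate. Near $-K$,
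\begin{equation}\label{winding}
\sum_je^{-ik\cdot\omega^j}=-\tfrac{3i}2(k+K)+\Oh(|k+K|^2).
\end{equation}
By Proposition~\ref{hopping} and $S_1<S_2$, the remainders in \eqref{entries} are $o(|t|)$ in $C^1$. The remainder in $z$ vanishes at $\pm K$. Therefore $|z(k)|\ge c|t|s$, and $z$ has a zero of index $1$ at $-K$.

The eigenvalues of $M$ are
\[
E_{1,2}=\tfrac12(M_A+M_B)\mp\sqrt{\tfrac14(M_A-M_B)^2+|z|^2}.
\]
So each band has width $(3+o(1))|t|$. Put $\mathfrak m=\frac12(\lambda_--\lambda_+)>0$. The entries $M_A,M_B$ differ from their values at the nearer of $\pm K$ by $o(|t|s)=o(|z|)$. Hence
\[
E_2-\tfrac12(\lambda_++\lambda_-)\ge\sqrt{\mathfrak m^2+|z|^2}-o(|z|)\ge(1-o(1))\,\mathfrak m ,
\]
and the same bound holds for $\frac12(\lambda_++\lambda_-)-E_1$. At $k=K$ both quantities equal $\mathfrak m$. The gap is thus $(1+o(1))(\lambda_--\lambda_+)$, and Proposition~\ref{mass} gives \eqref{gap}.

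2. The section $\pi_1e_A$ of the first band vanishes exactly where $z=0$ and $M_A>M_B$. By Proposition~\ref{mass}, this happens only at $k=-K$. Near that point the functional $\langle\,\cdot\,,e_B\rangle$ trivializes the first band, and
\[
\langle\pi_1e_A,e_B\rangle=-\frac{z}{E_2-E_1}.
\]
By \eqref{winding} the zero has index $1$, so $c_1(E_1)=1$. The sum of the two line bundles has the global frame $e_A,e_B$. Hence $c_1(E_2)=-1$.
\end{proof}

Finally we add a displacement field, which is described by $P+\frac U2\sigma_3$.

\begin{prop}\label{field}
For small $h$ there is $U_c=(1+o(1))(\lambda_--\lambda_+)$ with the following property. The first band of $P+\frac U2\sigma_3$ is simple with Chern number $1$ if $|U|<U_c$. It touches the second band if $|U|=U_c$. It is simple with Chern number $0$ if $U_c<|U|\le e^{-S_1/h}$.
\end{prop}
\begin{proof}
The perturbation commutes with $\mathcal R$ and $\mathcal L_\gamma$. For $|U|\le e^{-S_1/h}$, we repeat the proof of Proposition~\ref{effective} with the same vectors $U_A,U_B$. The residuals remain $\Ot(e^{-S_2/2h})$, and $z$ changes by $\Ot(e^{-S_2/h})$ in $C^1$. So its zeros and their indices are unchanged.

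At $k=\pm K$, the vectors $e_A$ and $e_B$ are eigenvectors on which $\sigma_3$ has expectation $1+o(1)$ and $-1+o(1)$. By the Feynman--Hellmann formula, $\partial_U(M_A-M_B)=1+o(1)$ at both points. Thus $M_A-M_B$ changes sign exactly once at $K$, at a value $U=U_c$ of the stated size. By the symmetry $\mathcal P$, it changes sign at $-K$ when $U=-U_c$.

For $|U|<U_c$, Step 2 above applies. For $|U|>U_c$ the signs at $\pm K$ agree. Then one of the sections $\pi_1e_A$, $\pi_1e_B$ has no zeros, and the bundle is trivial.
\end{proof}

\end{document}
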